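\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\lat}{\mathcal L}
\newcommand{\Norm}{\mathcal N}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Equidistribution for a point scatterer on the torus]
{A short proof of equidistribution for a point scatterer on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point scatterer on a flat two-dimensional torus creates a sequence of
new eigenfunctions. Rudnick and Uebersch\"ar proved that almost all of them
become uniformly distributed in configuration space. We give a short proof
of their theorem, based on a partial fraction identity and Bessel's
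inequality. It needs no estimate for the remainder in the circle problem
and no bound on the multiplicities of the Laplace spectrum. It applies to
every flat two-dimensional torus, and saves a power both in the rate of
convergence and in the number of exceptional eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Equidistribution of almost all eigenfunctions is usually deduced from
ergodicity of the classical motion, as in Schnirelman's theorem
\cite{Schnirelman}. In configuration space it can also occur without
ergodicity. One example is a flat torus with a point scatterer, a close
relative of the billiard of \v{S}eba \cite{Seba}, for which it was
established by Rudnick and Uebersch\"ar \cite{RU}. The purpose of this note
is to derive their result from the orthogonality of the eigenfunctions.

Let $\TT^2=\R^2/2\pi\lat_0$, where $\lat_0$ is a unimodular lattice, and
let $\lat$ be the dual lattice. A scatterer at $x_0\in\TT^2$ is described
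by a self-adjoint extension of $-\Delta$ restricted to
$C_c^\infty(\TT^2\setminus\{x_0\})$, and the nontrivial extensions are
indexed by a phase $\phi\in(-\pi,\pi)$; see \cite{CdV,RU}. Besides
eigenvalues inherited from the Laplacian, such an extension has a set
$\Lambda_\phi$ of new eigenvalues. These are the real solutions of
\begin{equation}\label{spectral}
F(\lambda):=\sum_{\xi\in\lat}\left(\frac1{|\xi|^2-\lambda}
-\frac{|\xi|^2}{|\xi|^4+1}\right)=c_0\tan\frac\phi2,
\end{equation}
where $c_0=\sum_{\xi\in\lat}(|\xi|^4+1)^{-1}$. The eigenfunction attached
to $\lambda\in\Lambda_\phi$ is the real-valued Green's function
\begin{equation}\label{green}
G_\lambda(x)=(\Delta+\lambda)^{-1}\delta_{x_0}
=-\frac1{4\pi^2}\sum_{\xi\in\lat}\frac{e^{i\xi\cdot(x-x_0)}}{|\xi|^2-\lambda},
\end{equation}
and we put $g_\lambda=G_\lambda/\|G_\lambda\|_2$. The formulas
\eqref{spectral} and \eqref{green} may be read as definitions, since
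nothing else about the operator is used. A subset of $\Lambda_\phi$ has
\emph{density one} if the proportion of the eigenvalues $\lambda\le X$ that
it contains tends to $1$ as $X\to\infty$.

\begin{theorem}\label{main}
Let $\phi\in(-\pi,\pi)$ and $0<\epsilon<1/12$. There is a set
$\Lambda_{\phi,\infty}\subset\Lambda_\phi$ of density one, which omits only
$O(X^{2/3+\epsilon})$ of the eigenvalues $\lambda\le X$, such that for
every $a\in C^\infty(\TT^2)$,
\begin{equation}\label{equi}
\int_{\TT^2}a(x)g_\lambda(x)^2\,dx
=\frac1{\area(\TT^2)}\int_{\TT^2}a(x)\,dx+O_a(\lambda^{-\epsilon}),
\qquad\lambda\in\Lambda_{\phi,\infty}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{RU}, which asserts convergence in
\eqref{equi} along a set of density one when the torus is rectangular.

\medskip
\noindent{\bf Remarks:}

The proof in \cite{RU} truncates $G_\lambda$ to a thin annulus of
frequencies. It discards the eigenvalues that lie in a long spectral gap or
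whose annulus contains a lattice point of a certain strip, and it ends with
a diagonal argument. Its inputs are an exponent $\theta<1/3$ in the circle
problem and the bound $n^{o(1)}$ for the multiplicities. On the square
torus the theorem has been extended to phase space by Kurlberg and
Uebersch\"ar \cite{KU}, who use \cite{RU} as an ingredient, and to small
scales by Yesha \cite{Yesha}, who avoids the circle problem but keeps the
truncation, the gap estimate and the multiplicity bound. Here we instead
sum over the eigenvalues. Three applications of Bessel's inequality show
that the absolute values of a nonzero Fourier mode of $g_\lambda^2$, for
$\lambda\le X$, add up to $O(X^{2/3})$, while the number of terms is
$\gg X^{3/4}$.

The closest precedent for the method is the argument of Lester and Rudnick
\cite[\S2.1]{LR} for the unperturbed Laplacian. They use Parseval's
identity to bound the corresponding sum for the mode $\zeta$ by the number
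of lattice points on the line $|\xi|=|\xi+\zeta|$. We apply their idea in a
strip around this line; the importance of such a strip is already clear
from \cite{RU}. Outside the strip we use the familiar device of writing a
non-resonant observable as a commutator with the Laplacian, which here is
just the partial fraction identity \eqref{partial}. The scatterer then
leaves a term proportional to $1/\|G_\lambda\|_2$, and the additional
observation is that Bessel's inequality controls this term too. Our count
of the eigenvalues is a variant of the argument of Bambah and Chowla
\cite{BC} on gaps between sums of two squares.

The passage to a subsequence cannot be avoided, as Kurlberg and Rosenzweig
\cite{KR} showed for the square torus. Note also that orthogonality
requires $\phi$ to be fixed, as it is in \cite[Theorem 1.1]{RU}. The method
of \cite{RU} was later observed to work for any sequence interlacing the
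Laplace spectrum \cite{Ue}, and we make no claim about that setting.

\section{The flat torus}

Throughout, $X$ is large in terms of $\lat$, and implied constants depend
only on $\lat$ unless a subscript indicates otherwise.

\subsection{The number of norms}
Let $\Norm=\{|\xi|^2:\xi\in\lat\}$ be the set of norms, that is, the
Laplace spectrum without multiplicities.

\begin{lemma}\label{norms}
There are $\gg X^{3/4}$ norms in $[0,X]$.
\end{lemma}

\begin{proof}
After a rotation, $\lat$ has a basis $(p,0)$, $(q,r)$ with $p,r>0$. For
each integer $n\ge1$ there are at least $r\sqrt{2n}/p-1$ lattice points
$(s,nr)$ with $0\le s<r\sqrt{2n}$. Their norms are distinct and lie in
$[r^2n^2,r^2(n+1)^2)$. These intervals are disjoint, so we may sum over
$1\le n\le\sqrt X/r-1$.
\end{proof}

\subsection{Lattice points in a strip}\label{sec:strip}
Given $0\ne\zeta\in\lat$, set
\[
d(\xi)=|\xi+\zeta|^2-|\xi|^2=2\xi\cdot\zeta+|\zeta|^2 .
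\]
For $K\ge1$ we divide the finite set
\[
B=\{\xi\in\lat:\ |\xi|^2\le2X\ \text{ or }\ |\xi+\zeta|^2\le2X\}
\]
into $S=\{\xi\in B:|d(\xi)|\le K\}$ and $T=B\setminus S$.

\begin{lemma}\label{strip}
Uniformly in $\zeta$ and $K$,
\[
\#S\ll K\sqrt X,\qquad \sum_{\xi\in T}\frac1{d(\xi)^2}\ll\frac{\sqrt X}K .
\]
\end{lemma}

\begin{proof}
Fix a basis of $\lat$. One of its two vectors, say $b$, satisfies
$h:=2|b\cdot\zeta|\gg|\zeta|\gg1$. As $B$ lies in two discs of radius
$\sqrt{2X}$, it is covered by $O(\sqrt X)$ rows $\xi_0+\Z b$. Along a row
the values of $d$ form an arithmetic progression with step $h$. Hence each
row has at most $2K/h+1\ll K$ points in $S$, and contributes at most
$2\sum_{j\ge0}(K+jh)^{-2}\ll1/K$ to the sum over $T$.
\end{proof}

\section{The point scatterer}

We translate the torus so that $x_0=0$. From now on $\lambda$ and $\mu$
denote elements of $\Lambda_\phi$, except in \S\ref{sec:dos}.

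\subsection{The number of new eigenvalues}\label{sec:dos}
The terms of the series \eqref{spectral} are $O(|\xi|^{-4})$ for large
$\xi$, locally uniformly in $\lambda$. So $F$ is continuous on
$\R\setminus\Norm$, and there it satisfies
\begin{equation}\label{difference}
F(\lambda)-F(\mu)=(\lambda-\mu)\sum_{\xi\in\lat}
\frac1{(|\xi|^2-\lambda)(|\xi|^2-\mu)} .
\end{equation}
In particular $F$ is strictly increasing on each component of
$\R\setminus\Norm$. Between consecutive norms it runs from $-\infty$ to
$+\infty$. Thus $\Lambda_\phi$ has exactly one element between any two
consecutive norms and at most one negative element, and Lemma~\ref{norms}
gives
\begin{equation}\label{count}
\#\{\lambda\in\Lambda_\phi:\lambda\le X\}\gg X^{3/4}.
\end{equation}

\subsection{Orthogonality}
By \eqref{green} we have
$g_\lambda(x)=-\frac1{2\pi}\sum_{\xi}u_\lambda(\xi)e^{i\xi\cdot x}$, where
\begin{equation}\label{coeffs}
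u_\lambda(\xi)=\frac{C_\lambda}{|\xi|^2-\lambda},\qquad
C_\lambda=\frac1{2\pi\|G_\lambda\|_2}.
\end{equation}
Each $u_\lambda$ is a unit vector in the real Hilbert space $\ell^2(\lat)$.
If $\lambda\ne\mu$ are new eigenvalues then $F(\lambda)=F(\mu)$, so
\eqref{difference} says that $\langle u_\lambda,u_\mu\rangle=0$. We
therefore have Bessel's inequality
\begin{equation}\label{bessel}
\sum_{\lambda\in\Lambda_\phi}\langle u_\lambda,f\rangle^2\le\|f\|^2,
\qquad f\in\ell^2(\lat).
\end{equation}

\section{The norm of $G_\lambda$ on average}

A single test vector in \eqref{bessel} controls both the normalizing
constants and the high frequencies.

\begin{lemma}\label{average}
We have
\[
\sum_{0<\lambda\le X}C_\lambda^2\ll X,\qquad
\sum_{0<\lambda\le X}\ \sum_{|\xi|^2>2X}u_\lambda(\xi)^2\le4 .
\]
\end{lemma}

\begin{proof}
Let $v(\xi)=|\xi|^{-2}$ for $|\xi|^2>2X$, and $v(\xi)=0$ otherwise. The
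annulus $2X<|\xi|^2\le3X$ contains $\gg X$ lattice points, so
$\|v\|^2\gg1/X$. For $0<\lambda\le X$ and $|\xi|^2>2X$, formula
\eqref{coeffs} gives
\[
C_\lambda v(\xi)\le u_\lambda(\xi)\le2C_\lambda v(\xi).
\]
The lower bound implies $\langle u_\lambda,v\rangle\ge C_\lambda\|v\|^2$,
and so by \eqref{bessel},
\[
\|v\|^2\sum_{0<\lambda\le X}C_\lambda^2\le1 .
\]
This proves the first claim. It also proves the second, because the upper
bound implies
$\sum_{|\xi|^2>2X}u_\lambda(\xi)^2\le4C_\lambda^2\|v\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Fixed observables}
By Parseval's identity, the Fourier modes of $g_\lambda^2$ are
\begin{equation}\label{modes}
M_\lambda(\zeta):=\int_{\TT^2}e^{i\zeta\cdot x}g_\lambda(x)^2\,dx
=\sum_{\xi\in\lat}u_\lambda(\xi)u_\lambda(\xi+\zeta),\qquad\zeta\in\lat .
\end{equation}

\begin{proposition}\label{mean}
Uniformly for $0\ne\zeta\in\lat$,
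\[
\sum_{0<\lambda\le X}|M_\lambda(\zeta)|\ll X^{2/3}.
\]
\end{proposition}

\begin{proof}
In the notation of \S\ref{sec:strip}, split the sum \eqref{modes} into the
ranges $\lat\setminus B$, $S$ and $T$. We bound the contribution of each to
$\sum_{0<\lambda\le X}|M_\lambda(\zeta)|$. In the first two ranges we use
\[
|u_\lambda(\xi)u_\lambda(\xi+\zeta)|
\le\tfrac12u_\lambda(\xi)^2+\tfrac12u_\lambda(\xi+\zeta)^2 .
\]

If $\xi\notin B$, then both $|\xi|^2$ and $|\xi+\zeta|^2$ exceed $2X$. By
Lemma~\ref{average}, this range contributes at most $4$.

Taking for $f$ in \eqref{bessel} the indicator function $\mathbf 1_\eta$ of
a lattice point $\eta$, we get $\sum_\lambda u_\lambda(\eta)^2\le1$. Hence
$S$ contributes at most $\#S\ll K\sqrt X$.

For $\xi\in T$ we have $d(\xi)\ne0$, and \eqref{coeffs} gives
\begin{equation}\label{partial}
u_\lambda(\xi)u_\lambda(\xi+\zeta)
=C_\lambda\,\frac{u_\lambda(\xi)-u_\lambda(\xi+\zeta)}{d(\xi)} .
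\end{equation}
The sum over $T$ therefore equals $C_\lambda\langle u_\lambda,w\rangle$,
where
\[
w=\sum_{\xi\in T}\frac{\mathbf 1_\xi}{d(\xi)}
-\sum_{\xi\in T}\frac{\mathbf 1_{\xi+\zeta}}{d(\xi)}
\]
does not depend on $\lambda$. By Lemma~\ref{strip},
$\|w\|^2\le4\sum_{\xi\in T}d(\xi)^{-2}\ll\sqrt X/K$. By Cauchy--Schwarz,
\eqref{bessel} and Lemma~\ref{average}, the range $T$ contributes
\[
\sum_{0<\lambda\le X}C_\lambda|\langle u_\lambda,w\rangle|
\le\Big(\sum_{0<\lambda\le X}C_\lambda^2\Big)^{1/2}\|w\|
\ll\frac{X^{3/4}}{\sqrt K}.
\]

The total is $\ll K\sqrt X+X^{3/4}/\sqrt K$, and we choose $K=X^{1/6}$.
\end{proof}

\subsection{All observables}
Define
\[
D_\lambda=\sum_{0\ne\zeta\in\lat}\frac{|M_\lambda(\zeta)|}{|\zeta|^3},
\qquad
\Lambda_{\phi,\infty}=\{\lambda\in\Lambda_\phi:\ \lambda>0,\
D_\lambda\le\lambda^{-\epsilon}\}.
\]
Since $\sum_{\zeta\ne0}|\zeta|^{-3}$ converges, Proposition~\ref{mean}
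gives $\sum_{0<\lambda\le X}D_\lambda\ll X^{2/3}$. A positive eigenvalue
$\lambda\le X$ outside $\Lambda_{\phi,\infty}$ has
$D_\lambda>X^{-\epsilon}$, so there are $O(X^{2/3+\epsilon})$ of them. As
$2/3+\epsilon<3/4$, it follows from \eqref{count} that
$\Lambda_{\phi,\infty}$ has density one.

Finally, let $a(x)=\sum_{\zeta\in\lat}\hat a(\zeta)e^{i\zeta\cdot x}$ be
smooth. Then $\hat a(0)$ is the mean value of $a$, and
$\hat a(\zeta)\ll_a|\zeta|^{-3}$ for $\zeta\ne0$. Since $M_\lambda(0)=1$,
for $\lambda\in\Lambda_{\phi,\infty}$ we obtain
\[
\Big|\int_{\TT^2}a(x)g_\lambda(x)^2\,dx-\hat a(0)\Big|
=\Big|\sum_{\zeta\ne0}\hat a(\zeta)M_\lambda(\zeta)\Big|
\ll_aD_\lambda\le\lambda^{-\epsilon},
\]
which is \eqref{equi}. \qed

\end{document}
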